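\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\tV}{\widetilde{\mathbb V}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\tsum}{\textstyle\sum}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\End}{\operatorname{End}}

\numberwithin{equation}{section}
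\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Relative BGG sequences; a short construction]{Relative BGG
  sequences;\\ a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of \v Cap and Sou\v cek that
  nested parabolic subgroups $Q\subset P\subset G$ determine sequences
  of invariant differential operators on parabolic geometries of type
  $(G,Q)$, which are fine resolutions if the relative curvature
  vanishes. The BGG machinery for arbitrary compressable operators is
  derived from one polynomial identity. The geometric part is read off
  from one Chevalley--Eilenberg formula on the Cartan bundle. The same
  formula shows that absolute BGG operators are block triangular, with
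  relative BGG operators on the diagonal.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
On a parabolic geometry, each tractor bundle has a twisted de Rham
sequence. This can be cut down to a sequence of invariant differential
operators between much smaller bundles, which are induced by Lie
algebra homology groups. The resulting Bernstein--Gelfand--Gelfand
(BGG) sequences were constructed in \cite{CSS} by means of
semi--holonomic jet modules and in \cite{CD} by means of a Neumann
series. Both constructions rest on Kostant's algebraic Hodge theory
\cite{Kostant}.

In \cite{part2}, building on \cite{part1}, \v Cap and Sou\v cek
obtained a relative version for nested parabolic subgroups $Q\subset
P\subset G$, which contains the usual one as the case $P=G$. Their
main result has two halves. First, each representation of $P$ on which
the nilradical acts trivially determines a sequence of invariant
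differential operators on all parabolic geometries of type $(G,Q)$. It
arises by compressing a first order operator, the relative twisted
exterior derivative \cite[Theorem 4.1]{part2}. Second, this sequence
is a fine resolution if the relative curvature vanishes, and on a
correspondence space the resolved sheaf is the pullback of an explicit
sheaf on the base \cite[Theorem 4.11]{part2}.

Later work on the relative theory, such as \cite{CGW}, takes these
results from \cite{part2}, and we know of no other proof in this
generality. For the compression step alone there are several
alternatives. Besides the Neumann series (see \cite{Cap} for a recent
exposition), there are Rumin's retraction of the de Rham complex
\cite{Rumin}, curved Casimir operators \cite{Casimir}, and the
differential projectors of Dave and Haller \cite{DH}.

\medskip

Here we prove both halves, together with the general compression
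machinery, for the same operators and with no additional
hypotheses. No result of \cite{part1} or \cite{part2} is used. We
assume the basic structure theory of parabolic subalgebras and Cartan
connections as in \cite{book}, the standard complexes for Lie algebra
(co)homology, Weyl's unitary trick, the Frobenius theorem and the
Poincar\'e lemma. Of Kostant's theory we need a single injectivity
statement, which is proved in Section \ref{2} by his adjointness
argument.

Section \ref{3} contains the machinery. Let $\cD$ be a compressable
operator and let $m$ be the minimal polynomial of the algebraic map
$\partial^*\partial$ on $\im(\partial^*)$. The point is that
$$
m(\partial^*\cD)^r=0\quad\text{on sections of }\im(\partial^*),
$$
where $r$ is the number of homogeneities in $\im(\partial^*)$. Since
$m(0)\neq0$, this inverts $\partial^*\cD$ on these sections. On
sections of $\ker(\partial^*)$, the left hand side \emph{is} the
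splitting operator, up to a constant. Building splitting operators
from polynomials is an idea of \cite{Casimir} and \cite{part2}. In
\cite{part2}, however, the splitting operator and the inverse need two
separate constructions, based on eigenspace decompositions in each
homogeneity, interpolation and a recursion. The identity replaces all
of this. Our Theorems \ref{thm-split} and \ref{thm-seq} recover
Theorems 3.4, 3.9 and 3.14 of \cite{part2}.

The largest saving comes in Section \ref{4}, where the two halves of
the main result appear as Theorems \ref{thm-exist} and
\ref{thm-res}. We write the relative twisted exterior derivative as a
Chevalley--Eilenberg formula \cite{CE} for equivariant functions on
the Cartan bundle, a picture familiar from \cite{CSS} and \cite{CD},
and read this formula in two ways. Restricted to a nilpotent
subalgebra of $\fp$, it displays compressability. On all of $\fp$, and
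for vanishing relative curvature, it is locally a gauge transform of
the exterior derivative along a foliation. So we can dispense with the
relative adjoint tractor bundle, the Ricci identity, the computation
of the square of the twisted exterior derivative, the modified bracket
of vector fields and the torsion corrections, which occupy much of
Sections 4.1--4.5 of \cite{part2}.

As an application, Section \ref{5} proves the comparison of absolute
and relative BGG operators \cite[Theorem 5.2]{part2} without curved
Casimir operators and without weights. The further topics of
\cite{part2}, such as local twistor spaces, harmonic curvature and
path geometries, are not treated here.

\section{Relative forms}\label{2}
This section fixes the notation, which mostly follows \cite{part2},
and proves the algebraic lemma on which the rest is based. We work in
the smooth category, regarding complex groups as real ones. All
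representations are finite dimensional.

\subsection{The algebraic setup}\label{2.1}
Let $Q\subset P\subset G$ be nested parabolic subgroups of a
semisimple Lie group, with $P=G$ allowed. Their Lie algebras are the
non--negative parts of two gradings of $\fg$, defined by commuting
grading elements $E_\fq$ and $E_\fp$. Write
$\fg=\fq_-\oplus\fq_0\oplus\fq_+=\fp_-\oplus\fp_0\oplus\fp_+$
according to the sign of the degree. The subalgebras
$\fn_\pm:=\fp_0\cap\fq_\pm$ satisfy
$$
\fp=\fn_-\oplus\fq,\qquad \fq_\pm=\fn_\pm\oplus\fp_\pm .
$$
We have $P=P_0\exp(\fp_+)$ and $Q=Q_0\exp(\fq_+)$, where the Levi
subgroups $Q_0\subset P_0$ preserve the respective gradings. The
Killing form $B$ identifies the $Q$--module $\fq_+/\fp_+\cong\fn_+$
with the dual of $\fp/\fq\cong\fn_-$.

Fix a representation $\V$ of $P$ on which $\fp_+$ acts trivially; it
need not be completely reducible. Consider the $Q$--modules
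$$
C_k:=\La^k(\fq_+/\fp_+)\otimes\V\cong\La^k\fn_+\otimes\V .
$$
Via $B$, an element of $C_k$ is a $\V$--valued alternating $k$--linear
map on $\fp$ which vanishes if one entry lies in $\fq$. Equivalently,
it is an arbitrary $\V$--valued alternating $k$--linear map on
$\fn_-$. The homology differential $\partial^*$ of $\fq_+/\fp_+$ and
the cohomology differential $\partial$ of $\fn_-$ are
\begin{equation}\label{codiff}
\begin{aligned}
\partial^*(Z_0&\wedge\dots\wedge Z_k\otimes v)=
\tsum_i(-1)^{i+1}Z_0\wedge\cdots\widehat{Z_i}\cdots\wedge Z_k\otimes
Z_i\cdot v\\
&+\tsum_{i<j}(-1)^{i+j}[Z_i,Z_j]\wedge Z_0\wedge\cdots\widehat{Z_i}
\cdots\widehat{Z_j}\cdots\wedge Z_k\otimes v,
\end{aligned}
\end{equation}
\begin{equation}\label{diff}
\begin{aligned}
\partial\ph(X_0&,\dots,X_k)=\tsum_i(-1)^iX_i\cdot
\ph(X_0,\dots,\widehat{X_i},\dots,X_k)\\
&+\tsum_{i<j}(-1)^{i+j}\ph([X_i,X_j],X_0,\dots,\widehat{X_i},\dots,
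\widehat{X_j},\dots,X_k).
\end{aligned}
\end{equation}
In \cite{part2} they carry a subscript $\rho$. The map $\partial^*$ is
$Q$--equivariant, whereas $\partial$ is in general only
$Q_0$--equivariant. Since a Lie algebra acts trivially on its own
homology, $\exp(\fq_+)$ acts trivially on
$H_k(\fq_+/\fp_+,\V)=\ker(\partial^*)/\im(\partial^*)$.

We also fix a grading $\V=\bigoplus_{j\in\mathbb Z}\V_{(j)}$ such that
elements of $\fp$ of $E_\fq$--degree $i$ map $\V_{(j)}$ to
$\V_{(i+j)}$. Any such grading will do, in particular the one used in
\cite{part2}. One always exists: let $\V_{(j)}$ be the sum of the
generalized eigenspaces of $E_\fq$ for the eigenvalues with real part
in $[j,j+1)$. The induced degree on $\La^k\fn_+\otimes\V$ is called
\textit{homogeneity}, and $C^{\geq\ell}$ denotes the sum of the
components of homogeneity at least $\ell$. Both $\partial$ and
$\partial^*$ preserve homogeneity, while the wedge product with an
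element of $\fn_+$ maps $C^{\geq\ell}$ to $C^{\geq\ell+1}$.

\begin{lemma}\label{lem-alg}
The map $\partial^*\partial$ restricts to a bijection of
$\im(\partial^*)\subset C_k$.
\end{lemma}
\begin{proof}
We follow \cite{Kostant}. After complexifying $\fg$ and $\V$, choose a
Cartan subalgebra containing $E_\fp$ and $E_\fq$. Let $\theta$ be the
conjugation with respect to an associated compact real form, so that
$\theta$ exchanges opposite root spaces and $-B(X,\theta Y)$ is a
positive definite Hermitian form. Then $\theta$ exchanges $\fn_+$ and
$\fn_-$ and defines a compact real form of the semisimple algebra
$[\fp_0,\fp_0]$. This algebra contains $\fn_\pm=[E_\fq,\fn_\pm]$. By
the unitary trick, $\V$ therefore has a Hermitian inner product with
$\langle\theta Z\cdot w,v\rangle=-\langle w,Z\cdot v\rangle$ for all
$Z\in\fn_+$. The induced inner product on $C_k$ is
$$
\langle\ph,Z_1\wedge\dots\wedge Z_k\otimes v\rangle=
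(-1)^k\langle\ph(\theta Z_1,\dots,\theta Z_k),v\rangle .
$$
Put $X_i=\theta Z_i$ in \eqref{diff}, take the inner product with $v$,
and use $[\theta Z_i,\theta Z_j]=\theta[Z_i,Z_j]$. Comparing with
\eqref{codiff} term by term gives
$\langle\partial\ph,\psi\rangle=-\langle\ph,\partial^*\psi\rangle$.

Now let $\ph=\partial^*\psi$ and $\partial^*\partial\ph=0$. Then
$\|\partial\ph\|^2=-\langle\ph,\partial^*\partial\ph\rangle=0$, and
hence $\|\ph\|^2=-\langle\partial\ph,\psi\rangle=0$. So the
restriction is injective and thus bijective.
\end{proof}

\subsection{Forms as equivariant functions}\label{2.2}
Let $(\cG\to M,\om)$ be a parabolic geometry of type $(G,Q)$, that is,
a principal $Q$--bundle with a Cartan connection
$\om\in\Om^1(\cG,\fg)$. Neither regularity nor normality is
assumed. The \textit{relative tangent bundle} is $T_\rho
M:=\cG\times_Q(\fp/\fq)\subset TM$, and $\cV M:=\cG\times_Q\V$ is the
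\textit{relative tractor bundle} determined by $\V$.

We always regard sections of associated bundles as $Q$--equivariant
functions on $\cG$. Thus the space of $\cV M$--valued relative
$k$--forms is
$$
\Om^k:=\Ga(\La^kT^*_\rho M\otimes\cV M)=C^\infty(\cG,C_k)^Q ,
$$
with $\Om^k=0$ for $k<0$. The maps $\partial^*$ and $\partial$ act on
functions by composition. For $\ph\in\Om^k$, the function
$\partial\ph$ need not be equivariant, but this will do no harm.

Let $\cB^k\subset\cZ^k\subset\Om^k$ consist of the forms with values
in $\im(\partial^*)$ and in $\ker(\partial^*)$, respectively, and put
$\cH_k:=\cG\times_QH_k(\fq_+/\fp_+,\V)$. Passing to homology classes
defines a map $\pi_H:\cZ^k\to\Ga(\cH_k)$ with kernel $\cB^k$. It has a
tensorial right inverse, because surjections of smooth vector bundles
split.

\section{The machinery from one polynomial}\label{3}
We now pass from operators on relative forms to operators on homology
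bundles. The initial operators need only be linear.

\subsection{Compressing a single operator}\label{3.1}
\begin{definition}\label{def-comp}
A linear map $\cD:\Om^k\to\Om^{k+1}$ is \textit{compressable} if, for
each $\ell$ and each $\ph\in\Om^k$ with values in $C^{\geq\ell}$, the
function $\cD\ph-\partial\ph$ has values in $C^{\geq\ell+1}$.
\end{definition}

This says that $\cD$ preserves the filtration by homogeneity and
induces $\partial$ on the associated graded, so it is Definition 3.1
of \cite{part2}.

Let $m$ be the minimal polynomial of $\partial^*\partial$ on
$\im(\partial^*)\subset C_k$. By Lemma \ref{lem-alg}, we can scale it
so that $m(0)=1$. Let $r$ be the number of homogeneities occurring in
the graded subspace $\im(\partial^*)\subset C_k$, and define
polynomials $f$ and $g$ by
\begin{equation}\label{poly}
f(t):=m(t)^r=1-t\,g(t).
\end{equation}
They depend on $k$ and on the algebraic data, but neither on the
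geometry nor on $\cD$.

\begin{thm}\label{thm-split}
Let $\cD:\Om^k\to\Om^{k+1}$ be compressable, and put
$T:=\partial^*\cD$ and $\cK^k:=\cZ^k\cap\ker(T)$.

(1) $T$ restricts to a bijection of $\cB^k$, with inverse $g(T)$.

(2) For each $\al\in\Ga(\cH_k)$ there is a unique $S\al\in\cK^k$ with
$\pi_H(S\al)=\al$. This \emph{splitting operator} $S$ is given by
$S(\pi_H\ph)=f(T)\ph$ for all $\ph\in\cZ^k$.

(3) The \emph{BGG operator} $D:=\pi_H\cD
S:\Ga(\cH_k)\to\Ga(\cH_{k+1})$ is well defined, and $\pi_H$ maps
$\cZ^k\cap\ker(\cD)$ injectively to $\ker(D)$. If $\cD$ is a
differential operator, or an invariant differential operator, then so
are $S$ and $D$.
\end{thm}
\begin{proof}
Note that $T$ maps all of $\Om^k$ to $\cB^k$.

(1) Let $\ph\in\cB^k$ have values in $C^{\geq\ell}$, and compute
modulo functions with values in $C^{\geq\ell+1}$. Compressability
gives $T\ph\equiv\partial^*\partial\ph$. In particular,
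$T\ph\in\cB^k$ again has values in $C^{\geq\ell}$, so we may iterate
and obtain
$$
m(T)\ph\equiv m(\partial^*\partial)\ph=0 .
$$
Thus each application of $m(T)$ removes the lowest homogeneity still
present, and $f(T)=m(T)^r$ vanishes on $\cB^k$. By \eqref{poly}, this
is (1).

(2) For $\ph\in\cZ^k$, the form $f(T)\ph=\ph-Tg(T)\ph$ differs from
$\ph$ by an element of $\cB^k$, and $Tf(T)\ph=f(T)T\ph=0$. This proves
existence and the formula. Uniqueness holds since $\cK^k\cap\cB^k=0$
by (1).

(3) Since $TS=0$, the operator $\cD S$ has values in $\cZ^{k+1}$, so
$D$ is defined. Any $\ph\in\cZ^k\cap\ker(\cD)$ lies in $\cK^k$, whence
$\ph=S\pi_H\ph$ and $D\pi_H\ph=0$. Finally, $S$ is the composition of
$f(T)$ with any tensorial right inverse of $\pi_H$, and does not
depend on that choice. Since $\partial^*$ and $\pi_H$ are natural and
$f$ is universal, the last claim follows.
\end{proof}

\begin{remark}\label{rem-poly}
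More generally, any property of $T$ that is stable under forming
polynomials passes to $g(T)$ and to $S\pi_H=f(T)$. This is the feature
that distinguishes the machinery of \cite{part2} from the Neumann
series of \cite{CD}, whose terms depend on a splitting of the
filtration. Basing the splitting operator on the inverse in (1) is the
idea of \cite{CD}.
\end{remark}

\subsection{Compressing a sequence}\label{3.2}
Suppose that a compressable operator $\cD_k$ is given in each
degree. We omit the degree when it is clear. The decomposition in the
next theorem is of the kind used in \cite{Rumin}, \cite{CD} and
\cite{DH}.

\begin{thm}\label{thm-seq}
(1) We have $\Om^k=\cZ^k\oplus\cD(\cB^{k-1})$, and the projection onto
$\cZ^k$ is $\id-\cD\,g(T)\,\partial^*$.

(2) If $\cD_k\cD_{k-1}=0$, then $\cD_{k-1}S=SD_{k-1}$ and
$D_kD_{k-1}=0$.

(3) If $\cD_k\cD_{k-1}=0$ and $\cD_{k+1}\cD_k=0$, then $S$ induces a
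surjection
$$
\ker(D_k)/\im(D_{k-1})\to\ker(\cD_k)/\im(\cD_{k-1}).
$$
It is bijective if also $\cD_{k-1}\cD_{k-2}=0$.
\end{thm}
\begin{proof}
(1) The map $\partial^*:\Om^k\to\cB^{k-1}$ has kernel $\cZ^k$. By
Theorem \ref{thm-split}, it has the right inverse $\cD\,g(T)$, whose
image is $\cD(\cB^{k-1})$.

(2) The form $\cD_{k-1}S\al$ is annihilated by $\partial^*$ and by
$\cD_k$. So it lies in $\cK^k$ and hence equals $SD_{k-1}\al$.
Applying $\pi_H\cD_k$ gives $D_kD_{k-1}\al=0$.

(3) Since $\cD(\cB^{k-1})\subset\im(\cD_{k-1})\subset\ker(\cD_k)$,
part (1) gives
$$
\ker(\cD_k)/\im(\cD_{k-1})\cong
(\cZ^k\cap\ker(\cD_k))/(\cZ^k\cap\im(\cD_{k-1})).
$$
By (2), $S$ maps $\ker(D_k)$ bijectively onto
$\cK^k\cap\ker(\cD_k)=\cZ^k\cap\ker(\cD_k)$, and it maps
$\im(D_{k-1})$ onto $\cD(\cK^{k-1})$. This gives the surjection. If
$\cD_{k-1}\cD_{k-2}=0$, then (1) in degree $k-1$ shows that
$\im(\cD_{k-1})=\cD(\cZ^{k-1})$. The intersection of this space with
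$\cZ^k$ is $\cD(\cK^{k-1})$ by definition of $\cK^{k-1}$, which proves
injectivity.
\end{proof}

\section{The twisted exterior derivative on the Cartan bundle}\label{4}
We next write down the operator to be compressed and prove both halves
of the main result.

\subsection{Existence of relative BGG sequences}\label{4.1}
For $A\in\fg$, let $L_A$ denote differentiation of vector valued
functions on $\cG$ along the vector field $\om^{-1}(A)$. For
$\ph\in\Om^k$ and $A_0,\dots,A_k\in\fp$, define a function $\cG\to\V$
by
\begin{equation}\label{dV}
\begin{aligned}
d^\cV\ph(A_0&,\dots,A_k):=\tsum_i(-1)^i(L_{A_i}+A_i\cdot{})
\big(\ph(A_0,\dots,\widehat{A_i},\dots,A_k)\big)\\
&+\tsum_{i<j}(-1)^{i+j}\ph([A_i,A_j],A_0,\dots,\widehat{A_i},\dots,
\widehat{A_j},\dots,A_k).
\end{aligned}
\end{equation}
This is the \textit{relative twisted exterior derivative} of
\cite[Section 4.1]{part2}. Indeed, the terms containing $L$ form the
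alternation of the fundamental derivative, and the others form the
cohomology differential of $\fp/\fp_+$. For $k=0$, the operator is the
\textit{relative tractor connection} $\nabla^{\rho,\cV}$.

\begin{thm}\label{thm-exist}
Formula \eqref{dV} defines compressable invariant differential
operators $d^\cV:\Om^k\to\Om^{k+1}$ of first order. Hence on each
parabolic geometry of type $(G,Q)$ it gives rise to a \emph{relative
  BGG sequence}
\begin{equation}\label{BGG}
\Ga(\cH_0)\overset{D_0}{\longrightarrow}\Ga(\cH_1)
\overset{D_1}{\longrightarrow}\cdots
\overset{D_{n-1}}{\longrightarrow}\Ga(\cH_n),\qquad
n=\dim(\fq_+/\fp_+),
\end{equation}
of invariant differential operators.
\end{thm}
\begin{proof}
Since $\om$ and $\ph$ are $Q$--equivariant, so is the
$\fp^*\otimes C_k$--valued function $A\mapsto L_A\ph$. Thus
$d^\cV\ph$ is an equivariant function with values in
$\La^{k+1}\fp^*\otimes\V$. If $A_0\in\fq$, then all terms of
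\eqref{dV} in which $A_0$ is an entry of $\ph$ vanish. What remains is
$$
(L_{A_0}+A_0\cdot{})\big(\ph(A_1,\dots,A_k)\big)
-\tsum_j\ph(A_1,\dots,[A_0,A_j],\dots,A_k).
$$
This equals $(L_{A_0}\ph+A_0\cdot\ph)(A_1,\dots,A_k)$, which is zero
by equivariance of $\ph$, because $\om^{-1}(A_0)$ is the fundamental
vector field generated by $A_0$. So $d^\cV\ph\in\Om^{k+1}$. The
operator is of first order, and it is invariant because its definition
involves only $\om$.

Now take $A_0,\dots,A_k$ in $\fn_-$. For dual bases $\{X_a\}$ of
$\fn_-$ and $\{Z^a\}$ of $\fn_+$, formula \eqref{dV} then reads
\begin{equation}\label{dsplit}
d^\cV\ph=\partial\ph+\tsum_aZ^a\wedge L_{X_a}\ph .
\end{equation}
If $\ph$ has values in the linear subspace $C^{\geq\ell}$, then so do
its derivatives. Hence the sum has values in $C^{\geq\ell+1}$, so
$d^\cV$ is compressable and Theorem \ref{thm-split} applies.
\end{proof}

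\begin{remark}\label{rem-order}
Although $f$ may have large degree, $S$ has order at most $r$. Indeed,
\eqref{dsplit} extends $T$ to all $C_k$--valued functions as
$\partial^*\partial+T_1$, where $T_1$ is of first order and raises
homogeneity. Both summands have values in $\im(\partial^*)$, so any
product of them with more than $r$ factors $T_1$ vanishes. In
\cite[Remark 3.11]{part2}, a bound of this type is obtained from a
further construction of $S$, by a Neumann series.
\end{remark}

\subsection{Resolutions}\label{4.2}
The curvature function $\ka$ of $\om$ is characterized by
\begin{equation}\label{curv}
[\om^{-1}(A),\om^{-1}(A')]=\om^{-1}\big([A,A']-\ka(A,A')\big),
\qquad A,A'\in\fg .
\end{equation}
The distribution $\cE:=\om^{-1}(\fp)\subset T\cG$ is the preimage of
$T_\rho M$. So $T_\rho M$ is involutive if and only if $\cE$ is, and by
\eqref{curv} this means $\ka(\fp,\fp)\subset\fp$. In that case, the
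\textit{relative curvature} $\ka_\rho$ is defined as the restriction
of $\ka$ to $\fp\times\fp$, taken modulo $\fp_+$.

For a parabolic geometry $(\cG\to N,\om)$ of type $(G,P)$, the
\textit{correspondence space} is $M:=\cG/Q$. It carries the geometry
$(\cG\to M,\om)$ of type $(G,Q)$, and the projection $\psi:M\to N$ is
a fiber bundle with fiber $P/Q$.

\begin{thm}\label{thm-res}
(1) Suppose that $T_\rho M$ is involutive and $\ka_\rho=0$. Then
\eqref{BGG} is a complex and, on the level of sheaves, a fine
resolution of $\ker(\nabla^{\rho,\cV})$.

(2) Every correspondence space $\psi:M\to N$ satisfies the assumptions
of (1), and $\ker(\nabla^{\rho,\cV})$ is the pullback along $\psi$ of
the sheaf of smooth sections of $\cG\times_P\V\to N$. If $P/Q$ is
connected and $U\subset N$ is open, then the parallel sections over
$\psi^{-1}(U)$ are exactly the pullbacks of sections over $U$.
\end{thm}
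\begin{proof}
(1) The assumptions say that $\ka(\fp,\fp)\subset\fp_+$. For an
involutive distribution, let $d_\parallel$ be the exterior derivative
along the leaves, acting on forms with values in a fixed vector
space. Via $\om$, we view $\ph\in\Om^k$ as a $\V$--valued $k$--form on
$\cE$. Likewise, $\om$ followed by the representation of $\fp$ is an
$\End(\V)$--valued one--form $\gamma$ on $\cE$.

Evaluate the usual formula for $d_\parallel\ph$ and
$d_\parallel\gamma$ on the fields $\om^{-1}(A)$ with $A\in\fp$. The
curvature term in \eqref{curv} does not contribute, since both $\ph$
and $\gamma$ vanish on $\om^{-1}(\fp_+)$. Comparing with \eqref{dV},
and using that $\gamma(\om^{-1}(A))$ is constant, we get
\begin{equation}\label{flat}
d^\cV\ph=d_\parallel\ph+\gamma\wedge\ph,\qquad
d_\parallel\gamma+\gamma\wedge\gamma=0 .
\end{equation}

Let $\si:U\to\cG$ be a local section. It maps leaves of $T_\rho M$ to
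leaves of $\cE$, so $\si^*$ commutes with $d_\parallel$. By the second
equation in \eqref{flat}, the linear system $d_\parallel
h=h\,\si^*\gamma$ satisfies the Frobenius integrability condition. In
a foliation chart, the transversal coordinates enter this system only
as parameters. So after shrinking $U$ to a box around a given point,
there is a smooth solution $h:U\to GL(\V)$. The first equation in
\eqref{flat} now gives
$$
h\,\si^*(d^\cV\ph)=d_\parallel(h\,\si^*\ph).
$$
Thus $\ph\mapsto h\,\si^*\ph$ is an isomorphism from $(\Om^*,d^\cV)$
over $U$ onto the $\V$--valued de Rham complex along the leaves of
$U$. The latter is exact in positive degrees by the Poincar\'e lemma,
whose homotopy operator preserves smooth dependence on parameters.

We apply Theorem \ref{thm-seq} to the geometry restricted to $U$. It
shows that over $U$ the sequence \eqref{BGG} is a complex, that it is
exact in positive degrees, and that $S$ maps $\ker(D_0)$
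isomorphically onto $\ker(\nabla^{\rho,\cV})$. Such boxes $U$ form a
basis of the topology, and sheaves of smooth sections of vector
bundles are fine, so (1) follows.

(2) For $A\in\fp$, the field $\om^{-1}(A)$ now is a fundamental vector
field of the principal $P$--action. Hence $\ka(\fp,\fp)=0$ by
\eqref{curv}.

Given a local section $\ph$ of $\cV M$, the map
$u\mapsto[u,\ph(u)]\in\cG\times_P\V$ is constant on $Q$--orbits. This
identifies local sections of $\cV M$ with locally defined smooth maps
$\hat\ph$ from $M$ to $\cG\times_P\V$ which cover $\psi$. For
$A\in\fp$ and $u_t:=u\cdot\exp(tA)$, we have
$$
[u_t,\ph(u_t)]=[u,\exp(tA)\cdot\ph(u_t)],
$$
and the derivative of the last entry at $t=0$ is
$(L_A\ph+A\cdot\ph)(u)$. So $\nabla^{\rho,\cV}\ph=0$ if and only if
$\hat\ph$ is locally constant along the fibers of $\psi$. This means
that locally $\hat\ph=s\circ\psi$ for a smooth local section $s$ of
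$\cG\times_P\V$. If $\ph$ is defined on $\psi^{-1}(U)$ and the fibers
are connected, then $\hat\ph$ is constant on each fiber, so $s$ is
defined on all of $U$.
\end{proof}

\begin{remark}\label{rem-hol}
For holomorphic geometries, the same proofs apply to sheaves of
holomorphic sections. Right inverses of $\pi_H$ then exist only
locally, which suffices since $S$ does not depend on them. Only
fineness is lost.
\end{remark}

\section{An application to absolute BGG sequences}\label{5}
The proof of the main result is complete. We finally show that
\eqref{dsplit} also locates relative BGG operators within the usual
ones.

\subsection{A filtration of the absolute complex}\label{5.1}
Let $\tV$ be a representation of $G$. Taking $G$ in place of $P$ in
the previous sections gives the \textit{absolute} BGG sequence, whose
ingredients we denote by $\tilde C_k$, $\tilde\partial^*$, $\tilde d$,
$\tilde S$ and $\tilde D$. Put $\W_\ell:=\La^\ell\fp_+\otimes\tV$, and
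let $\partial^*_\fp$ and $\partial_\fp$ be the maps \eqref{codiff} and
\eqref{diff} on $\W:=\bigoplus_\ell\W_\ell$ for the pair
$\fp\subset\fg$. Each $\V_\ell:=H_\ell(\fp_+,\tV)$ is a representation
of $P$ on which $\fp_+$ acts trivially, so it determines a relative
BGG sequence.

We have $\tilde C_k=\bigoplus_\ell\La^{k-\ell}\fn_+\otimes\W_\ell$.
Since $\fp_\pm$ is an ideal in $\fq_\pm=\fn_\pm\oplus\fp_\pm$, sorting
the terms of \eqref{codiff}, \eqref{diff} and \eqref{dsplit} gives, on
the $\ell$th summand,
\begin{equation}\label{sort}
\begin{aligned}
\tilde\partial^*&=\partial^*_\fn+(-1)^{k-\ell}\id\otimes\partial^*_\fp,\\
\tilde d&=\partial_\fn+\tsum_aZ^a\wedge L_{X_a}+
(\text{terms raising $\ell$ by one}).
\end{aligned}
\end{equation}
Here $\partial^*_\fn$ and $\partial_\fn$ are \eqref{codiff} and
\eqref{diff} for $\fn_\pm$ with coefficients in the $\fp_0$--module
$\W_\ell$. The brackets between $\fn_\pm$ and $\fp_\pm$ supply the
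action on $\La^\ell\fp_+$. The omitted terms are
$\pm\id\otimes\partial_\fp$ and those of the form $Z\wedge L_X$ with
$Z\in\fp_+$ and $X\in\fp_-$.

As in \cite{part1} and \cite{part2}, we refine the filtration by
$\ell$ to
$$
F^\ell:=\La^*\fn_+\otimes\big((\W_\ell\cap\ker(\partial^*_\fp))\oplus
\W_{\ell+1}\oplus\W_{\ell+2}\oplus\cdots\big).
$$
Let $\pi_\ell:F^\ell\to\La^*\fn_+\otimes\V_\ell$ be the map that takes
homology classes in $\W_\ell$ and annihilates the other summands. The
spaces $(\La^*\fq_+\wedge\La^\ell\fp_+)\otimes\tV$ are
$Q$--invariant, with successive quotients
$\La^*(\fq_+/\fp_+)\otimes\W_\ell$, and $\partial^*_\fp$ is
$P$--equivariant. Hence $F^\ell$ is a $Q$--submodule and $\pi_\ell$ is
$Q$--equivariant.

\begin{lemma}\label{lem-filt}
(1) The operators $\tilde\partial^*$ and $\tilde d$ preserve the space
of forms with values in $F^\ell$. On this space,
$\pi_\ell\tilde\partial^*=\partial^*\pi_\ell$ and $\pi_\ell\tilde
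d=d^{\cV_\ell}\pi_\ell$.

(2) There is an isomorphism of $Q$--modules
\begin{equation}\label{sum}
H_k(\fq_+,\tV)\cong\textstyle\bigoplus_jH_{k-j}(\fq_+/\fp_+,\V_j)
\end{equation}
with the following properties. The classes of the cycles $z\in F^\ell$
form the sum of the components with $j\geq\ell$, and the $\ell$th
component of the class of $z$ is the class of $\pi_\ell z$.
\end{lemma}
\begin{proof}
(1) The kernel and the image of $\partial^*_\fp$ are
$\fp_0$--submodules. So the terms in \eqref{sort} that keep the degree
in $\W$ preserve $F^\ell$ and $\ker(\pi_\ell)$. On the quotient they
induce $\partial^*$ and, by \eqref{dsplit}, $d^{\cV_\ell}$. The
remaining terms map $F^\ell$ to $\ker(\pi_\ell)$.

(2) Put $I:=\im(\partial^*_\fp)$ and
$K:=\ker(\partial^*_\fp)\cap\ker(\partial^*_\fp\partial_\fp)$. By
Lemma \ref{lem-alg} for the pair $\fp\subset\fg$, the map
$\partial^*_\fp\partial_\fp$ is bijective on $I$. Hence
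$\partial^*_\fp:\partial_\fp I\to I$ is bijective, and we have
$P_0$--invariant decompositions $\ker(\partial^*_\fp)=K\oplus I$ and
$\W=K\oplus I\oplus\partial_\fp I$. By \eqref{sort}, $(\tilde
C_*,\tilde\partial^*)$ is the direct sum of the subcomplexes
$\La^*\fn_+\otimes K$ and $\La^*\fn_+\otimes(I\oplus\partial_\fp I)$.

The second one is acyclic. Indeed, the $I$--component of a cycle can
be removed by subtracting a boundary, and a cycle in
$\La^*\fn_+\otimes\partial_\fp I$ is annihilated by
$\id\otimes\partial^*_\fp$ and thus is zero. The first one is the
direct sum of the complexes $\La^*\fn_+\otimes(K\cap\W_j)$, which
$\pi_j$ identifies with $(\La^*\fn_+\otimes\V_j,\partial^*)$. This
gives \eqref{sum} as an isomorphism of $Q_0$--modules, and
$\exp(\fq_+)$ acts trivially on both sides. Finally, $F^\ell$ is the
direct sum of the complexes $\La^*\fn_+\otimes(K\cap\W_j)$ with
$j\geq\ell$ and of a subspace of the acyclic complex on which
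$\pi_\ell$ vanishes. The remaining claims follow.
\end{proof}

\subsection{Comparison of the operators}\label{5.2}
We write $\al_j$ for the components of a section $\al$ of an absolute
homology bundle with respect to \eqref{sum}.

\begin{thm}\label{thm-compare}
If $\al_j=0$ for $j<\ell$, then $(\tilde D\al)_j=0$ for $j<\ell$ and
$(\tilde D\al)_\ell=D(\al_\ell)$, where $D$ is the relative BGG
operator for $\V_\ell$. In particular, under the assumptions of
Theorem \ref{thm-res}(1), the $\ell$th diagonal blocks of the absolute
BGG operators form a fine resolution of
$\ker(\nabla^{\rho,\cV_\ell})$.
\end{thm}
\begin{proof}
By Lemma \ref{lem-filt}(2), $\al$ is represented by a form $\ph$ with
values in $F^\ell\cap\ker(\tilde\partial^*)$. Since $\tilde S\al$ is a
polynomial in $\tilde\partial^*\tilde d$ applied to $\ph$, it has
values in $F^\ell$, too. By the lemma, $\pi_\ell\tilde S\al$ is
annihilated by $\partial^*$ and by $\partial^*d^{\cV_\ell}$ and
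represents $\al_\ell$. So it equals $S\al_\ell$ by Theorem
\ref{thm-split}(2). Consequently, $\tilde d\tilde S\al$ has values in
$F^\ell\cap\ker(\tilde\partial^*)$ and $\pi_\ell\tilde d\tilde
S\al=d^{\cV_\ell}S\al_\ell$. Passing to homology classes completes the
proof.
\end{proof}

\end{document}
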